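# Exact constraints on the coupling in the model with nonlinear interaction between barotropic dark energy and dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dark energy with a constant negative squared adiabatic sound speed $c_a^2$ that exchanges energy with dark matter at a rate proportional to the product of their densities. Positivity of the densities in this model was previously tested numerically, for selected parameters and on a finite interval of the scale factor. We treat all parameter values and the whole history of the Universe, with baryons and radiation included. The couplings that keep both densities positive form the real line, a closed half-line, a compact set or the empty set, according to the signs of $c_a^2-w_0$ and $(1+w_0)\Omega_{de}+(1+c_a^2)\Omega_{dm}$. The endpoint of the half-line is a unique critical coupling, for which we obtain analytical bounds in the quintessence and phantom models. For phantom dark energy it separates the Big Rip from negative densities. In the compact case the admissible couplings can form infinitely many disjoint windows.

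**Keywords:** interacting dark energy, nonlinear coupling, positivity of energy densities, dynamics of expansion of the Universe

## Introduction

The expansion of the Universe is accelerating, and the component responsible for this is known only through its gravity. The same holds for dark matter, so an exchange of energy between the two is not excluded and has been widely studied [1–3]. The exchange term is usually postulated, and it can drive one of the densities through zero. It is therefore useful to know which couplings avoid this before a model is compared with data.

For a constant equation of state (EoS) parameter $w$, this question has been answered for linear couplings [4, 5] and for several nonlinear ones [6, 7]. The coupling proportional to $\rho_{de}\rho_{dm}/(\rho_{de}+\rho_{dm})$ is then exactly solvable [8, 9]. Among the eight couplings compared in [7] and fitted to recent data in [10], it is the only one that keeps both densities positive at any strength.

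This property is lost for dynamical dark energy with the generalized linear barotropic EoS [11, 12]. Neomenko, Novosyadlyj and Sergijenko [13] solved this model with a linear coupling, and studied the product coupling numerically for $|\epsilon|\le1$ and $10^{-5}\le a\le10^5$, where $\epsilon$ is the coupling parameter. They reported negative densities for $\epsilon\le-0.212$ in their quintessence example and none in their phantom example. Observational constraints on such models were later obtained in [14]. We know of no analytical treatment of positivity for the product coupling with this EoS.

In this paper we give such a treatment for every $w_0$, every $c_a^2<0$ and all $0<a<\infty$, and we determine the late-time expansion. The method is the comparison of solutions, in the spirit of the theory of monotone systems [15], together with a Lyapunov function of Volterra type. The equations resemble the ratio-dependent predator–prey models of ecology [16, 17]. All the comparisons that we need are proved below.

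## I. Model of the nonlinearly coupled barotropic dark energy

We consider a flat Friedmann–Lemaître–Robertson–Walker Universe with
$$H^2=\frac{8\pi G}{3}(\rho_{de}+\rho_{dm}+\rho_b+\rho_r).$$
We write $x=\rho_{de}$, $y=\rho_{dm}$, $S=x+y$ and $R=y/x$. The index 0 marks present values, and $x_0,y_0>0$. A constant $c_a^2=dp_{de}/d\rho_{de}<0$ gives
$$p_{de}=-\gamma x-K,\qquad \gamma=-c_a^2>0,\qquad K=(c_a^2-w_0)x_0. \tag{1}$$
We also put $\alpha=1+c_a^2=1-\gamma$.

Energy passes from dark energy to dark matter (the DE–DM interaction) at the rate $3HQ$, where $Q=\epsilon xy/\rho$. With $N=3\ln a$, the normalizing density is
$$\rho=S+\sigma,\qquad \sigma=b_0e^{-N}+r,\qquad r=r_0e^{-4N/3},\qquad b_0,r_0\ge0. \tag{2}$$
If $b_0$ and $r_0$ are the present densities of baryons and radiation, then $\rho=3H^2/8\pi G$. This *total normalization* is the one adopted in [13]. The choice $b_0=r_0=0$ gives the *dark normalization* of [6–10], in which baryons and radiation enter only $H$. We treat both together and write $\Omega=y/\rho$.

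With a prime denoting $d/dN$, the conservation equations are
$$x'=K-\alpha x-Q,\qquad y'=-y+Q. \tag{3}$$
They imply
$$S'=K-S+\gamma x=K-\alpha S-\gamma y, \tag{4}$$
$$R'/R=\epsilon S/\rho-\gamma-K/x. \tag{5}$$

We call $\epsilon$ *admissible* if $x>0$ and $y>0$ for all $0<a<\infty$, and denote the set of admissible couplings by $\mathcal A$. Note that $\alpha x_0-K=(1+w_0)x_0$, and define
$$D=\alpha S_0-K=(1+w_0)x_0+(1+c_a^2)y_0. \tag{6}$$
The main result is the following.

**Theorem.** *For every $c_a^2<0$ and $b_0,r_0\ge0$, the set $\mathcal A$ is as follows.*

| EoS | $D\ge0$ | $D<0$ |
|---|---|---|
| $w_0<c_a^2$ | $[\epsilon_*,\infty)$ | a compact subset of $(0,\infty)$, possibly empty |
| $w_0=c_a^2$ | $\mathbb R$ | $\mathbb R$ |
| $w_0>c_a^2$ | empty | $(-\infty,\epsilon_*]$, with $\epsilon_*\le\gamma$ |

*In both half-line cases the critical coupling $\epsilon_*$ is finite and has the sign of $-(1+w_0)$. In particular, it vanishes exactly when $w_0=-1$.*

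The proof occupies Sections II and III. It uses three general observations.

First, while $x\ge0$ the right-hand sides of (3) grow at most linearly, and $|y'|\le(1+|\epsilon|)y$. So $y$ stays positive and the solution continues until $x$ vanishes. At $x=0$ we have $x'=K$. Hence $x$ never vanishes if $K=0$, which is the known constant-$w$ case and the middle row of the table. It can vanish only in the past if $K>0$, and only in the future if $K<0$. Such a zero is simple and persists under small changes of $\epsilon$, so **$\mathcal A$ is closed**.

Second, let $\bar x$ be the uncoupled solution with the same $x_0$. While $x>0$, we have $x\ge\bar x$ where $\epsilon N\le0$ and $x\le\bar x$ where $\epsilon N\ge0$. For $\alpha\ne0$, put $x_c=K/\alpha$. With $m=ye^N$, Eq. (3) gives
$$\big[(x-x_c)e^{\alpha N}\big]'=-Qe^{\alpha N}=-m'e^{-\gamma N}. \tag{7}$$

Third, consider the direction $\epsilon N<0$ and put $t=|N|$. There $d\ln m/dt=-|\epsilon|x/\rho$, so $m$ decreases while $x>0$. By (4), $S$ is then bounded on bounded intervals, uniformly in $\epsilon$. Choose $t_0>0$ such that $\bar x\ge x_0/2$ for $t\le t_0$. Then there is $\kappa>0$, independent of $\epsilon$, such that
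$$x>0,\qquad \frac{d\ln m}{dt}\le-\kappa|\epsilon|\qquad(0\le t\le t_0). \tag{8}$$

## II. DE–DM interaction for $w_0<c_a^2$: constraints from the past

Here $K>0$. We use $\tau=-N$ and denote $d/d\tau$ by a dot, so that
$$\dot x=(\alpha+\epsilon\Omega)x-K,\qquad \dot S=S-\gamma x-K. \tag{9}$$
The first equation is linear in $x$ once $\Omega(\tau)$ is given. Solving it shows that an admissible coupling satisfies
$$(c_a^2-w_0)\int_0^\infty\exp\Big(-\alpha\tau-\epsilon\int_0^\tau\Omega\,dt\Big)d\tau\le1. \tag{10}$$

Take two couplings $\epsilon_1<\epsilon_2$ with the same present densities. Then $x_2>x_1$ for small $\tau>0$. By (9), $S_2<S_1$ for as long as $x_2>x_1$.

**The case $w_0\ge-1$.** Now $\alpha>0$, $D>0$ and $x_0\ge x_c$. For $\epsilon\ge0$ we have $x\ge\bar x\ge x_0$, so these couplings are admissible.

Let $\epsilon_1<\epsilon_2\le0$, and suppose that $x_1$ and $x_2$ first meet again at a value $x>0$. There $y_2<y_1$, so $\Omega_2<\Omega_1$ and
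$$\dot x_2-\dot x_1=x\,(|\epsilon_1|\Omega_1-|\epsilon_2|\Omega_2)>0.$$
This is impossible at a first meeting. Therefore $\epsilon_1\in\mathcal A$ implies $\epsilon_2\in\mathcal A$.

For $\epsilon<0$ we have $x\le\bar x$ and $y\ge y_0e^\tau$, so $\Omega$ is at least its uncoupled value. Thus (10) fails for large $|\epsilon|$, and $\mathcal A=[\epsilon_*,\infty)$ with $\epsilon_*$ finite.

If $w_0=-1$, then $c_a^2-w_0=\alpha$ and (10) fails for every $\epsilon<0$, so $\epsilon_*=0$. If $w_0>-1$, the inequality $\dot x\ge(\alpha-|\epsilon|)x-K$ gives $x\ge x_0$ whenever $|\epsilon|\le1+w_0$. Hence $\epsilon_*\le-(1+w_0)<0$.

**The case $w_0<-1$, $D\ge0$.** Here $\alpha>0$, and the two conditions are equivalent to $0<x_c-x_0\le y_0$. The uncoupled density $\bar x$ has a zero in the past, so no $\epsilon\le0$ is admissible.

For positive couplings the preceding comparison does not work, and we use an integral one. Integrating (7) by parts gives
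$$(x-x_c)e^{-\alpha\tau}=x_0-x_c+I(\tau),\qquad I=y_0-me^{\gamma\tau}+\gamma\int_0^\tau me^{\gamma t}dt. \tag{11}$$
By (7), $I$ increases while $x>0$. So a solution that reaches $x_c$ stays above it and is admissible.

Let $0<\epsilon_1<\epsilon_2$ with $\epsilon_1\in\mathcal A$. Suppose that $x_1$ and $x_2$ first meet again at $\tau_1$, at a value not exceeding $x_c$. On $(0,\tau_1)$ we have $\epsilon_2x_2/\rho_2>\epsilon_1x_1/\rho_1$. Therefore $g=1-m_2/m_1$ increases strictly from zero, and at $\tau_1$
$$I_2-I_1=gm_1e^{\gamma\tau_1}-\gamma\int_0^{\tau_1}gm_1e^{\gamma t}dt>g(\tau_1)\,\big[y_0-I_1(\tau_1)\big]. \tag{12}$$
Since $x_1(\tau_1)\le x_c$, Eq. (11) gives $I_1(\tau_1)\le x_c-x_0\le y_0$. Hence $I_2>I_1$, which contradicts $x_2=x_1$. So either $x_2>x_1>0$ at all times or $x_2$ rises above $x_c$. In both cases $\epsilon_2\in\mathcal A$.

It remains to show that $\mathcal A$ is not empty. By (8), $m(t)\ge m(t_0)e^{\kappa\epsilon(t_0-t)}$ for $t\le t_0$, so
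$$I(t_0)-y_0\ge m(t_0)\Big[\gamma\,\frac{e^{\kappa\epsilon t_0}-1}{\kappa\epsilon}-e^{\gamma t_0}\Big].$$
The right-hand side is positive for large $\epsilon$, and then $x(t_0)>x_c$. Thus $\mathcal A=[\epsilon_*,\infty)$ with $0<\epsilon_*<\infty$.

**The case $D<0$.** This forces $w_0<-1$, so again $\bar x$ has a zero and $\mathcal A\subset(0,\infty)$.

Suppose there are admissible couplings $\epsilon\to\infty$. By (8) and the monotonicity of $m$, the integral of $y$ over any fixed interval $[0,\tau_1]$ tends to zero. By (4), $S$ then converges to the solution of $\dot{\bar S}=\alpha\bar S-K$ with $\bar S(0)=S_0$. This solution has initial slope $D<0$ and becomes negative at finite $\tau$, which is a contradiction. So $\mathcal A$ is compact, and the first row of the table is proved.

If in addition $c_a^2\le-1$ and $r_0>0$, then $\mathcal A$ is empty. Indeed, for $\epsilon>0$ we have $\Omega\le(y_0/r_0)e^{-\tau/3}$, and the integral in (10) diverges.

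**Bounds on the critical coupling for quintessence.** Let $-1<w_0<c_a^2$ and $\epsilon=-\mu<0$. For $0<f\le1$ and $k>0$, define
$$\Omega_{f,k}(\tau)=\frac{fR_0e^{k\tau}}{f+R_0e^{k\tau}}.$$
Let $\Psi(\mu;f,k)$ be the left-hand side of (10) with $\Omega$ replaced by $\Omega_{f,k}$. It increases with $\mu$ and is infinite for $\mu f\ge\alpha$. For $\mu f<\alpha$, the substitution $t=e^{-k\tau}$ gives
$$\Psi=\frac{c_a^2-w_0}{\alpha-\mu f}\,F,\qquad F=\beta\int_0^1t^{\beta-1}[\omega+(1-\omega)t]^\nu dt={}_2F_1(-\nu,1;1+\beta;1-\omega), \tag{13}$$
where $\omega=R_0/(f+R_0)$, $\nu=\mu f/k$ and $\beta=(\alpha-\mu f)/k$.

Put $M=y_0+(1+w_0)x_0$ and $f_+=M/(M+b_0)$. We claim that
$$\Psi(\mu;f_+,\mu-w_0)\le1\quad\Longrightarrow\quad-\mu\in\mathcal A \qquad\text{(either normalization)}, \tag{14}$$
$$\Psi(|\epsilon_*|;1,1)\le1\qquad\text{(dark normalization)}. \tag{15}$$

To prove (14), take $f=f_+$ and $k=\mu-w_0$. The function $E=\alpha-\mu\Omega_{f,k}$ is positive and decreasing. The solution of $\dot u=Eu-K$ with $u(0)=x_0$ is
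$$u=x_0(1-\Psi)\exp\Big(\int_0^\tau E\Big)+K\int_0^\infty\exp\Big(-\int_\tau^{\tau+t}E\Big)dt,$$
so $\dot u>0$. As long as $x\ge x_0$, we have two estimates:

- Eq. (9) gives $\dot S\le S+w_0x_0$, so $S\le Me^\tau-w_0x_0$ and $y\le Me^\tau$. Hence $y+\sigma\ge y/f_+$.
- Eq. (5) gives $\dot R/R\le\gamma+\mu+K/x_0=k$.

Together they give $\Omega\le\Omega_{f,k}$, and therefore $x\ge u>x_0$ for $\tau>0$. Since $\dot x(0)\ge\dot u(0)>0$, the condition $x\ge x_0$ holds initially and can never fail.

To prove (15), note that an inadmissible solution satisfies $(\alpha-\mu)x\le K$ up to its zero. Otherwise $x$ would increase from that point on. By continuity in $\epsilon$, the critical solution satisfies this inequality for all $\tau$. For $\sigma=0$, Eq. (5) then gives $\dot R/R=\gamma+\mu+K/x\ge1$. Thus $\Omega\ge\Omega_{1,1}$, and (15) follows from (10).

For $\nu\le1$ the power in (13) is concave. With $\bar t=\beta/(1+\beta)$, the chord and Jensen inequalities give
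$$\omega^\nu+(1-\omega^\nu)\bar t\le F\le[\omega+(1-\omega)\bar t]^\nu. \tag{16}$$

The quintessence example of [13] has $w_0=-0.85$, $c_a^2=-0.5$ and $\Omega_{de}:\Omega_{dm}:\Omega_b=0.7:0.25:0.05$. Substitution in (13) and (16) gives:

| Normalization | $\mu$ | $f$ | $k$ | $\omega$ | $\nu$ | $\beta$ | Bound |
|---|---|---|---|---|---|---|---|
| dark | 0.20 | 1 | 1.05 | 0.26316 | 0.19048 | 0.28571 | $\Psi<0.993$ |
| dark | 0.22 | 1 | 1 | 0.26316 | 0.22 | 0.28 | $\Psi>1.001$ |
| total | 0.22 | 0.87654 | 1.07 | 0.28949 | 0.18022 | 0.28707 | $\Psi<0.987$ |

Therefore
$$-0.22<\epsilon_*\le-0.20\quad\text{(dark)},\qquad \epsilon_*\le-0.22\quad\text{(total)}. \tag{17}$$
The value $-0.212$ quoted in [13] lies in the first interval. It cannot be the threshold for the total normalization at these parameters, whatever the radiation density.

**Other equations of state.** The half-line result for $w_0\ge-1$ does not require a linear EoS. Let $p_{de}=p(x)$ be any non-increasing Lipschitz function with $p(0)<0$ and $x_0+p(x_0)\ge0$. Then $\dot x=x+p(x)+Q$ and $\dot S=S+p(x)$. The zeros of $x$ are again simple and lie in the past, and $x\ge x_0$ for $\epsilon\ge0$. The comparison of non-positive couplings holds with $S_2\le S_1$.

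Since $p\le p(0)$, condition (10) remains necessary with $\alpha$ replaced by 1 and the prefactor by $|p(0)|/x_0$. For $\epsilon<0$ we have $\Omega\ge y_0e^\tau/(S_0e^\tau+\sigma)$, so it fails for large $|\epsilon|$. Hence $\mathcal A=[\epsilon_*,\infty)$ with a finite $\epsilon_*\le0$ for this whole class.

## III. DE–DM interaction for $w_0>c_a^2$: constraints from the future

Here $K<0$, and we follow the solution forward in $N$.

**The case $D\ge0$.** While both densities are positive, (4) gives $S'<K-\alpha S$. If $\alpha\ge0$, then $S'<K<0$ and $S$ reaches zero. If $\alpha<0$, the condition $D\ge0$ means $S_0\le x_c$. Then $(S-x_c)e^{\alpha N}$ decreases strictly from a non-positive value, and $S$ again reaches zero. So $\mathcal A$ is empty.

**The case $D<0$.** Now $\alpha<0$, $\gamma>1$ and $S_0>x_c>0$. The preceding argument, started at any later time, shows that an admissible solution has $S>x_c$ for all $N\ge0$. In particular $S/\rho\to1$.

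If $\epsilon>\gamma$, Eq. (5) then gives $R\to\infty$. It follows that $y'/y\to-1$ and $S\to0$, which is a contradiction. Hence $\mathcal A\subset(-\infty,\gamma]$.

For $\epsilon\le\gamma$ we compare solutions in the variables $\rho$ and $\Omega$. Using $x=(1-\Omega)\rho-\sigma$ and $\rho'=K-\rho+\gamma x-r/3$, we obtain
$$A\equiv(\ln\rho)'=\gamma(1-\Omega)-1-\frac{|K|+\gamma\sigma+r/3}{\rho}, \tag{18}$$
$$B\equiv-(\ln\Omega)'=(\gamma-\epsilon)(1-\Omega)-\frac{|K|+(\gamma-\epsilon)\sigma+r/3}{\rho}=\frac{(\gamma-\epsilon)x-|K|-r/3}{\rho}. \tag{19}$$
At fixed $N$ and $\Omega$, the function $B$ increases strictly with $\rho$. It decreases strictly with $\epsilon$ where $x>0$.

Let $\epsilon_1<\epsilon_2\le\gamma$ with $\epsilon_2\in\mathcal A$, and put $\ell=\ln(\rho_1/\rho_2)$. By (18),
$$\ell'=\gamma(\Omega_2-\Omega_1)+\frac{|K|+\gamma\sigma+r/3}{\rho_1}\,(e^\ell-1). \tag{20}$$
For small $N>0$ we have $\Omega_2>\Omega_1$. As long as this holds, $\ell>0$ and hence $x_1>x_2>0$. If $\Omega_1$ and $\Omega_2$ met again, then at the first meeting
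$$B(\epsilon_1,\Omega,\rho_1)>B(\epsilon_1,\Omega,\rho_2)>B(\epsilon_2,\Omega,\rho_2).$$
This means $(\Omega_2-\Omega_1)'>0$, which is impossible there. So $x_1>x_2$ for all $N>0$, and $\epsilon_1\in\mathcal A$.

For $\epsilon<0$, Eq. (7) gives
$$(x-x_c)e^{\alpha N}=S_0-x_c-me^{-\gamma N}-\gamma\int_0^Nme^{-\gamma t}dt,$$
and this quantity increases with $N$ while $x>0$. By (8), its value at $N=t_0$ tends to $S_0-x_c>0$ as $\epsilon\to-\infty$. So large negative couplings are admissible, and $\mathcal A=(-\infty,\epsilon_*]$ with $-\infty<\epsilon_*\le\gamma$.

We now find the sign of $\epsilon_*$. If $w_0>-1$, then $\bar x$ has a zero in the future, so $\epsilon_*<0$. If $w_0=-1$, then $\bar x\equiv x_c$, while by (7) every $\epsilon>0$ drives $x$ below $x_c$ and then to zero. So $\epsilon_*=0$.

If $w_0<-1$, put $j=(x_0-x_c)/y_0>0$ and $L=x-x_c-jy$. Then $L(0)=0$ and
$$L'=-\alpha L+y\,[\gamma j-(1+j)\epsilon x/\rho].$$
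For $\epsilon\le\gamma j/(1+j)$ the bracket is non-negative, so $L\ge0$ and $x>x_c$. Thus
$$\epsilon_*\ge\frac{\gamma j}{1+j}=\gamma\,\frac{(1+w_0)x_0}{D}>0. \tag{21}$$
This completes the proof of the Theorem.

The upper bound is strict, $\epsilon_*<\gamma$, whenever $\gamma(1-\Omega_0)\le1$. Indeed, at $\epsilon=\gamma$ Eq. (19) shows that $\Omega$ increases, and (18) then gives $\rho'<-|K|$.

**Exact solution for $\epsilon=1$.** In the dark normalization, put $z=|K|/y$ and $\delta=\gamma-1>0$. Eqs. (3) and (19) give $z'=z\Omega$ and the linear equation
$$z\,\frac{d\Omega}{dz}=(z+\delta)\Omega-\delta.$$
Its solution is
$$\Omega=U(z)+Cz^\delta e^z,\qquad U=\delta z^\delta e^z\,\Gamma(-\delta,z)=\delta\int_0^\infty\frac{e^{-zt}\,dt}{(1+t)^{1+\delta}}<1. \tag{22}$$
If $C\le0$, then $\Omega<1$ and $x>0$ at all times. If $C>0$, then $z$ grows at least exponentially and $\Omega$ reaches 1. Consequently
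$$\epsilon_*\ge1\quad\Longleftrightarrow\quad y_0/S_0\le U(|K|/y_0). \tag{23}$$

The phantom example of [13] has $w_0=-1.15$ and $c_a^2=-1.25$, so $\delta=1/4$ and $z_0=0.28$. The series
$$U=1-z^\delta e^z\,\Gamma(1-\delta)+\sum_{n\ge0}\frac{z^{n+1}}{(1-\delta)(2-\delta)\cdots(n+1-\delta)}$$
gives $U=1-1.1794+0.4396=0.2602$. This is less than $y_0/S_0=0.2632$. Together with (21), we obtain
$$0.78<\epsilon_*<1\quad\text{(dark)},\qquad 0.78<\epsilon_*<1.25\quad\text{(total)}.$$
So this example also has a finite threshold, although none appeared in the range examined in [13].

## IV. Dynamics of expansion in the distant future

We first show the following. *Let $K\neq0$ and $\alpha\ne0$. Every solution that is positive and bounded for $N\ge0$ converges, and*
$$(x,y)\to\Big(\frac K\alpha,\,0\Big)\quad(\epsilon\le1),\qquad (x,y)\to\frac{K}{\epsilon-\gamma}\,(1,\ \epsilon-1)\quad(\epsilon>1). \tag{24}$$
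Both limits describe de Sitter expansion, with constant $H$ and deceleration parameter $q=-1$.

Eq. (3) gives $|x'-K|\le(|\alpha|+|\epsilon|)x$. For $K>0$ this keeps $x$ away from zero. For $K<0$, a value below $|K|/(|\alpha|+|\epsilon|)$ would be followed by a zero of $x$. In both cases $x$ is bounded below by a positive constant, and $\sigma/\rho=O(e^{-N})$.

For $\epsilon\le1$ we have $y'\le-y^2/\rho$, so $y\to0$. Then $x'=K-\alpha x+o(1)$, and boundedness gives $x\to K/\alpha$.

For $\epsilon>1$, put $\zeta=K/x$, $\lambda=\epsilon-\gamma$ and $h(R)=1-\epsilon/(1+R)$. Then
$$\frac{\zeta'}{\zeta}=\lambda-\zeta+h(R)-\frac{\epsilon\sigma}{\rho}\,\frac{R}{1+R},\qquad \frac{R'}{R}=\lambda-\zeta-\frac{\epsilon\sigma}{\rho}. \tag{25}$$
The function
$$V=\zeta-\lambda\ln|\zeta|+\epsilon\ln(1+R)-(\epsilon-1)\ln R \tag{26}$$
is bounded below along the solution and satisfies $V'=-(\zeta-\lambda)^2+O(e^{-N})$. So $(\zeta-\lambda)^2$ is integrable.

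By (25), $\zeta'$ and $\zeta''$ are bounded. We apply Barbalat's lemma twice: a uniformly continuous function with a convergent integral tends to zero. This gives first $\zeta\to\lambda$ and then $\zeta'\to0$. Hence $h(R)\to0$, that is $R\to\epsilon-1$, which proves (24).

**The case $w_0<c_a^2$, $c_a^2>-1$.** Here $S'\le K-\alpha S$, so every solution is bounded. The Universe tends to the de Sitter state (24) for every coupling. Dark matter survives in this state exactly when $\epsilon>1$.

**The case $w_0>c_a^2$, $D<0$.** Let $\epsilon<\gamma$ be admissible, and suppose that $A>0$ and $B>0$ at some time. Then $\rho$ increases while $\Omega$, $\sigma$ and $r$ decrease. By (18) and (19), $A$ and $B$ increase and so remain positive. It follows that $\Omega\to0$, $\rho\to\infty$ and $A\to\gamma-1$. The cosmic time $\int da/(aH)$ is then finite. This is the Big Rip, with $q\to(1+3c_a^2)/2$.

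Every unbounded solution is of this type. It has times at which $A>0$ and $\rho$ is arbitrarily large. At such times $\gamma x>\rho$, and so $B>0$ by (19).

The condition $B>0$ also implies $x>0$. So the property "$x>0$ up to some time at which $A,B>0$" guarantees admissibility, and it is open in $\epsilon$. The endpoint $\epsilon_*$ cannot have this property. If $\epsilon_*<\gamma$, the critical solution is therefore bounded and tends to (24).

Finally, let $\epsilon_1<\epsilon_2=\epsilon_*$. Eq. (20) gives $\ell'\ge|K|\ell/\rho_1$. If $\rho_1$ were bounded, then $\ell\to\infty$ and $\rho_2\to0$, contradicting $S_2>x_c$. There are thus three outcomes:

- For $\epsilon<\epsilon_*$, the densities stay positive and the expansion ends in the Big Rip.
- For $\epsilon=\epsilon_*<\gamma$, the densities stay positive and the expansion tends to de Sitter.
- For $\epsilon>\epsilon_*$, the dark energy density becomes negative at finite $a$.

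**Infinitely many admissible windows.** We now show that the compact case of the Theorem cannot in general be described by thresholds. Take the dark normalization with
$$0<\gamma<1,\qquad w_0=-1-R_0,\qquad (1+R_0)(1+R_0-\gamma)<4R_0. \tag{27}$$
These conditions hold, for example, for $\Omega_{dm}/\Omega_{de}=0.25/0.7$, $c_a^2=-0.5$ and $w_0=-19/14$. Then $K>0$ and $D=-\gamma y_0<0$.

Denote the second equilibrium in (24) by $P_\epsilon$. The present state coincides with $P_{\epsilon_0}$, where $\epsilon_0=1+R_0$. By (25), the eigenvalues $s$ at $P_\epsilon$ satisfy
$$s^2+\lambda s+\lambda(\epsilon-1)/\epsilon=0.$$
By (27), $P_\epsilon$ is a stable focus for $\epsilon$ near $\epsilon_0$.

Choose coordinates, continuous in $\epsilon$, in which the linear part at $P_\epsilon$ is a rotation combined with a contraction. In a small disc of fixed radius about $P_\epsilon$, the radius then decreases strictly along orbits. The angular velocity has a fixed sign and is bounded away from zero.

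At $\epsilon=\epsilon_0$, take one forward orbit starting on $x=0$, $y>0$ and another starting at $x>x_c$, $y>0$, both outside the disc. By (24) both enter the disc, at angles $\phi_1$ and $\phi_2$ respectively. By continuous dependence, for $\epsilon$ near $\epsilon_0$ the backward orbit from the boundary point $\phi_1$ still reaches $x=0$. The backward orbit from $\phi_2$ still reaches $x>x_c$ with positive densities, and by (7) it remains positive thereafter.

Now let $\epsilon$ be slightly larger than $\epsilon_0$. The present state lies in the disc and differs from $P_\epsilon$. Its backward orbit leaves the disc at an accumulated angle $\Theta(\epsilon)$ that depends continuously on $\epsilon$. As $\epsilon\downarrow\epsilon_0$, the exit time diverges, while the initial angle converges because $dP_\epsilon/d\epsilon\neq0$. So $|\Theta|\to\infty$.

Hence $\Theta$ equals each of $\phi_1$ and $\phi_2$ modulo $2\pi$ along sequences tending to $\epsilon_0$. Admissible and inadmissible couplings alternate infinitely often, and **$\mathcal A$ has infinitely many connected components**. Each of these outcomes is decided on a finite interval by a strict inequality. So any given number of windows survives in the total normalization if $b_0$ and $r_0$ are small enough.

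## Conclusions

For barotropic dark energy with the product coupling, we have classified the couplings that keep the dark densities positive throughout the history of the Universe. The type of the admissible set is fixed by the signs of $c_a^2-w_0$ and $D$, for both normalizations of the interaction. Positivity at every coupling, known for constant $w$, holds only when $w_0=c_a^2$.

When the admissible set is a half-line, there is a single critical coupling with the sign of $-(1+w_0)$. For quintessence it is constrained by (14) and (15), which also correct the value reported in [13] for the total normalization. For phantom dark energy it lies between (21) and $-c_a^2$, and all weaker couplings lead to the Big Rip. The interaction can also make positive some models that have negative densities without it. For $w_0>c_a^2$ this is possible exactly when $w_0>-1$ and $D<0$.

Three points remain open. We have no closed formula for $\epsilon_*$ at general parameters. We have not classified the late-time expansion in the borderline case $\epsilon=\epsilon_*=\gamma$, which requires $\gamma(1-\Omega_0)>1$. In the compact case we do not give a complete list of the windows. All the results concern the homogeneous background, and stability of perturbations is a separate condition.

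## References

1. L. Amendola, Phys. Rev. D **62**, 043511 (2000).
2. W. Zimdahl, D. Pavón, L. P. Chimento, Phys. Lett. B **521**, 133 (2001).
3. Yu. L. Bolotin et al., arXiv:1310.0085.
4. G. Caldera-Cabral, R. Maartens, L. A. Ureña-López, arXiv:0812.1827.
5. M. van der Westhuizen, A. Abebe, E. Di Valentino, arXiv:2509.04495.
6. M. van der Westhuizen, A. Abebe, E. Di Valentino, arXiv:2509.04494.
7. M. van der Westhuizen, A. Abebe, E. Di Valentino, arXiv:2509.04496.
8. L. P. Chimento, arXiv:0911.5687.
9. F. Arévalo, A. P. R. Bacalhau, W. Zimdahl, arXiv:1112.5095.
10. D. Figueruelo, M. van der Westhuizen, A. Abebe, E. Di Valentino, arXiv:2601.03122.
11. E. Babichev, V. Dokuchaev, Yu. Eroshenko, Class. Quantum Grav. **22**, 143 (2005).
12. B. Novosyadlyj, O. Sergijenko, S. Apunevych, V. Pelykh, Phys. Rev. D **82**, 103008 (2010).
13. R. Neomenko, B. Novosyadlyj, O. Sergijenko, arXiv:1712.01128.
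14. R. Neomenko, arXiv:2311.03875; arXiv:2412.20551.
15. H. L. Smith, *Monotone Dynamical Systems* (AMS, Providence, 1995).
16. R. Arditi, L. R. Ginzburg, J. Theor. Biol. **139**, 311 (1989).
17. D. Xiao, L. S. Jennings, SIAM J. Appl. Math. **65**, 737 (2005).
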